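# An entropy approach to Markov perfect equilibria in differential games: a climate model application

Claude

*Autonomous unpublished manuscript*

**Abstract.** We introduce an entropy method for proving uniqueness of Markov Perfect Equilibria (MPE) in infinite-horizon games with a common stock. When the game is linear in the stock, any amount of Brownian noise leaves exactly one MPE among all measurable, time-dependent feedbacks, namely the open-loop equilibrium. This holds for any number of heterogeneous players and any discount rates. With nonlinear damages, the stationary MPE is unique for two blocs of players, but not in general for three. Without noise the picture is reversed, and we construct Pareto efficient MPE at every discount rate. We apply the results to the two-country integrated assessment model of Boucekkine et al. (2025).

## 1. Introduction

Differential games of climate change are usually solved by exhibiting one Markov Perfect Equilibrium (MPE), typically a linear one, and comparing it with a planner's solution. The comparison is informative only if there is a reason to expect that particular equilibrium. It has been known since Tsutsui and Mino (1990) and Dockner and Long (1993) that nonlinear equilibria can coexist with it, and that they can be much more efficient. Jaakkola and Wagener (2026) find large gains from discontinuous strategies, and interpret climate negotiations as coordination on a good equilibrium.

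The issue is most transparent in games that are linear in the state. Boucekkine et al. (2025) solve such games, with heterogeneous players and nonlinear benefits, by their Integral Transformation Method (ITM). The resulting open-loop equilibrium is an MPE. Their Proposition 2.14 gives conditions for its uniqueness among *affine* feedbacks, and they leave aside the existence of other, possibly better, equilibria. In this paper we show that the answer turns on whether the stock is subject to noise.

Our main result is Theorem 2.5. In a linear-state game with one stock and any positive level of Brownian noise, the ITM equilibrium is the only MPE. Feedbacks are merely measurable and may depend on time. The number of countries is arbitrary, and they may differ in benefits, damages, and discount rates. Equilibria solve a system of Hamilton–Jacobi–Bellman equations that has no comparison principle. We show that the shadow prices of the stock nevertheless satisfy a system of balance laws with an explicit convex entropy. Discounting forces this entropy to grow exponentially unless it vanishes.

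We next turn to nonlinear damages and dynamics, including tipping effects. If the countries form at most two blocs, such as a global north and a global south, there is exactly one stationary MPE at every positive noise level (Theorem 2.6). With three different countries, uniqueness can fail for damages arbitrarily close to linear ones (Proposition 2.7). Hence the two uniqueness theorems cannot be merged without further assumptions.

Noise is essential. In the deterministic game with heterogeneous isoelastic countries we construct, at every discount rate, an MPE whose entire path is Pareto efficient (Theorem 3.1). The construction applies to the two-reservoir climate model of Boucekkine et al. (2025), under their own definition of equilibrium.

Finally, we add noise to models with several reservoirs (Theorem 4.1). No equilibrium then improves on the ITM equilibrium in the Pareto sense, even if strategies depend on the whole history. The ITM equilibrium is also the only MPE in feedbacks of time and total concentration. We do not settle uniqueness when heterogeneous countries condition on several reservoirs separately.

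After a review of the literature, Section 2 presents the method and the uniqueness theorems. Section 3 treats the deterministic game, Section 4 contains the climate application, and Section 5 concludes. The entropy argument is given in the main text, and the other proofs are in the Appendices.

### 1.1. Relation to the Literature

Linear-state games go back to Dockner et al. (1985). Uniqueness within affine feedbacks is studied in Boucekkine et al. (2022, 2025). Dutta and Radner (2009) exhibit many equilibria in a discrete-time climate game with linear damages. Jaakkola and Wagener (2026) determine all symmetric MPE of a deterministic one-stock game. Our construction in Section 3 shares with theirs the idea of joining different solution branches. By allowing time dependence, it reaches exact efficiency and covers asymmetric countries.

Existence of equilibria under nondegenerate noise is classical; see Borkar and Ghosh (1992). For *symmetric* equilibria, as in Wirl (2008), the Nash system collapses to a single equation and the maximum principle is available. Our contribution concerns the full system. Bressan and Shen (2004) observed that the gradients of the value functions solve conservation laws, which are hyperbolic when the players' interests are aligned, and treated data of small variation. Bressan and Priuli (2006) proved uniqueness of suitably admissible solutions in a deterministic two-player game with nearly linear costs. We have not found the entropy (7) in this literature.

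Convex entropies and their use in uniqueness proofs are due to Friedrichs and Lax (1971), Dafermos (1979), and DiPerna (1979). The two-bloc theorem uses the total positivity of tridiagonal differential systems (Schwarz, 1970). That Brownian noise in an aggregate signal can destroy cooperation is an insight of Sannikov and Skrzypacz (2007). Parts (i) and (ii) of Theorem 4.1 adapt it, using the martingale method of Sannikov (2007).

## 2. The entropy method

### 2.1. The game

There are $N\ge2$ countries. Country $i$ emits $u_i\in E_i$, and total emissions are $G=\sum_j u_j$. The stock and the payoffs are given by

$$dX_s=\big(G_s+\mu(X_s)-\delta X_s\big)ds+\sigma\,dW_s,\qquad X_t=x\in\mathbb R, \tag{1}$$

$$J_i(t,x)=\mathbb E\int_t^\infty e^{-\rho_i(s-t)}\big[h_i(u_{i,s})-D_i(X_s)\big]ds, \tag{2}$$

where $W$ is a Brownian motion. We write $\varepsilon=\sigma^2/2$. The following holds throughout this section.

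**Assumption 2.1.**

(i) *Each $E_i$ is a compact interval, and $h_i\in C^2(E_i)$ satisfies $h_i'>0$ and $h_i''<0$.*

(ii) *Each $D_i$ is continuous, nondecreasing, and of polynomial growth.*

(iii) *$\rho_i>0$, $\delta\ge0$, $\sigma\ge0$, and $\mu$ is bounded and Lipschitz.*

A *feedback* is a Borel map $\varphi_i:[0,\infty)\times\mathbb R\to E_i$. It is *stationary* if it does not depend on time. A profile is *admissible* at $(t,x)$ if the closed-loop equation has a unique solution starting there. For $\sigma>0$ every profile is admissible (Veretennikov, 1981), and we identify feedbacks that agree almost everywhere.

**Definition 2.2 (Markov Perfect Equilibrium).** *A profile is an MPE if, at every $(t,x)$, it is admissible and no country $i$ can raise $J_i(t,x)$ by an admissible change of its own feedback.*

For a shadow price $q\in\mathbb R$, set

$$\hat u_i(q)=\arg\max_{u\in E_i}\{h_i(u)-qu\},\qquad \hat h_i(q)=h_i(\hat u_i(q)),\qquad k_i=-\hat u_i'.$$

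The functions $\hat u_i$ and $\hat h_i$ are Lipschitz, and $\hat h_i'=-qk_i$ a.e. The function $k_i$ is bounded and nonnegative. It vanishes outside the compact set $h_i'(E_i)\subset(0,\infty)$. For a vector of prices we write $G(q)=\sum_j\hat u_j(q_j)$.

The following standard characterization is proved in Appendix A.

**Proposition 2.3.** *Let $\sigma>0$.*

(i) *(Necessity) The payoffs $V_i$ of an MPE $\varphi$ belong to $W^{1,2}_{p,\mathrm{loc}}$ for all $p<\infty$ and have polynomial growth in $x$, uniformly in $t$. With $q_i=-\partial_xV_i$, we have almost everywhere $\varphi_i=\hat u_i(q_i)$ and*

$$\rho_iV_i=\partial_tV_i+\varepsilon\partial_x^2V_i+\hat h_i(q_i)-q_i\big(G(q)+\mu-\delta x\big)-D_i. \tag{3}$$

(ii) *(Sufficiency) Every solution of (3) in this class gives an MPE $\varphi_i=\hat u_i(q_i)$ with payoffs $V_i$. No nonanticipative deviation from it is profitable.*

(iii) *(Sign) In every MPE, $q_i\ge0$.*

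### 2.2. The linear-state case: $N$ players

The game is *linear-state* if $\mu=0$ and $D_i(x)=\gamma_ix$ with $\gamma_i>0$. Put $d_i=\gamma_i/(\rho_i+\delta)$. Fubini's theorem gives the ITM representation of Boucekkine et al. (2025):

$$J_i(t,x)=-d_ix+\mathbb E\int_t^\infty e^{-\rho_i(s-t)}\pi_i(u_s)\,ds,\qquad \pi_i(u)=h_i(u_i)-d_i\sum_ju_j. \tag{4}$$

The *ITM equilibrium* is the constant profile $u_i^*=\hat u_i(d_i)$, with total emissions $G^*$. Differentiating (3) in $x$ gives, in the sense of distributions,

$$\partial_tq_i+\varepsilon\partial_x^2q_i-\delta x\,\partial_xq_i+\partial_x\big(G(q)q_i-\hat h_i(q_i)\big)=(\rho_i+\delta)(q_i-d_i). \tag{5}$$

The off-diagonal entries of the Jacobian of the flux are

$$\frac{\partial}{\partial q_j}\big(G(q)q_i-\hat h_i(q_i)\big)=-q_i\,k_j(q_j),\qquad j\ne i. \tag{6}$$

This is the reaction of country $j$, valued at the price of country $i$. Multiplying row $i$ by $k_i(q_i)/q_i$ makes the matrix symmetric. Since this factor depends on $q_i$ alone, it is the Hessian of a separable convex function. We therefore define

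$$\eta(q)=\sum_i\eta_i(q_i),\qquad \eta_i(q_i)=\int_{d_i}^{q_i}(q_i-r)\frac{k_i(r)}{r}\,dr, \tag{7}$$

$$Q(q)=G(q)\eta(q)-\tfrac12\big(G(q)-G^*\big)^2+\sum_i\zeta_i(q_i),\qquad \zeta_i(q_i)=\int_{d_i}^{q_i}r\,k_i(r)\,\eta_i'(r)\,dr .$$

Each $\eta_i$ is convex and nonnegative, has a Lipschitz derivative, and satisfies $\eta_i(d_i)=\eta_i'(d_i)=0$.

**Proposition 2.4 (Entropy inequality).**

(i) *There is a constant $C$ such that $(\hat u_i(q_i)-u_i^*)^2\le C\eta(q)$ and $|Q(q)|\le C\eta(q)$ on $\mathbb R^N$.*

(ii) *Let $\varepsilon\ge0$ and $\rho=\min_i\rho_i$. If $q$ is a bounded solution of (5) with $\partial_xq\in L^2_{\mathrm{loc}}$, then, in the sense of distributions,*

$$\partial_t\eta(q)+\varepsilon\partial_x^2\eta(q)-\delta x\,\partial_x\eta(q)+\partial_xQ(q)\ \ge\ (\rho+\delta)\,\eta(q). \tag{8}$$

*Proof.* (i) The function $\eta_i'(r)=\int_{d_i}^rk_i(s)s^{-1}ds$ is nonpositive for $r\le d_i$ and nonnegative for $r\ge d_i$. Since $k_i$ is bounded and has compact support,

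$$|\hat u_i(r)-u_i^*|=\Big|\int_{d_i}^rk_i\Big|\le C|\eta_i'(r)|.$$

Thus the derivatives of $(\hat u_i-u_i^*)^2$ and of $\zeta_i$ are bounded in absolute value by $C|\eta_i'|$. Integrating from $d_i$ bounds both functions by $C\eta_i$. As $G$ is bounded, the estimate on $Q$ follows.

(ii) Write (5) as $\partial_tq_i+\varepsilon\partial_x^2q_i=g_i$, where $g_i\in L^2_{\mathrm{loc}}$. Mollifying, using $\eta_i''\ge0$, and passing to the limit, we get

$$\partial_t\eta_i(q_i)+\varepsilon\partial_x^2\eta_i(q_i)\ge\eta_i'(q_i)\,g_i .$$

The function $r\eta_i'(r)-\eta_i(r)$ has derivative $k_i$ and vanishes at $d_i$, so it equals $u_i^*-\hat u_i(r)$. The chain rule therefore gives

$$\eta_i'(q_i)\,\partial_x\big(Gq_i-\hat h_i(q_i)\big)=\partial_x\big(G\eta_i(q_i)+\zeta_i(q_i)\big)-\big(\hat u_i(q_i)-u_i^*\big)\partial_xG .$$

When we sum over $i$, the last terms add up to the exact derivative $-\frac12\partial_x(G-G^*)^2$. Hence the sum of the left-hand sides is $\partial_xQ$. Finally, convexity gives $(q_i-d_i)\eta_i'(q_i)\ge\eta_i(q_i)\ge0$, and (8) follows. ∎

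We can now prove the main result.

**Theorem 2.5 (Uniqueness of MPE).** *Consider a linear-state game.*

(i) *(Existence) For every $\sigma\ge0$, the ITM equilibrium is an MPE.*

(ii) *(Uniqueness with noise) For every $\sigma>0$, it is the only MPE.*

(iii) *(Uniqueness without noise) For $\sigma=0$, it coincides with every MPE whose feedbacks are locally Lipschitz in $(t,x)$ and take values in the interiors of the sets $E_i$.*

*Proof.* Part (i) is immediate from (4). For (ii), fix an MPE.

*Step 1: the prices are bounded.* By (4), the function $w_i=V_i+d_ix$ is bounded. By (3),

$$\partial_tw_i+\varepsilon\partial_x^2w_i+(G-\delta x)\partial_xw_i-\rho_iw_i=-\pi_i(\varphi).$$

Given $(t_0,x_0)$, the function $(t,y)\mapsto w_i(t,y+x_0e^{-\delta(t-t_0)})$ solves an equation of the same form, with drift $G-\delta y$. On $(t_0,t_0+1)\times(-1,1)$, its coefficients and right-hand side are bounded independently of $(t_0,x_0)$. The interior $W^{1,2}_p$ estimate with $p>3$ then bounds $\partial_xw_i(t_0,x_0)$ uniformly. So $q$ is bounded and continuous, and Proposition 2.4 applies.

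*Step 2: the entropy vanishes.* For $\alpha>0$ let $\omega(x)=\exp(-\alpha\sqrt{1+x^2})$. Then $|\omega'|\le\alpha\omega$, $\omega''\le\alpha^2\omega$, and $x\omega'\le0$. The function

$$I(t)=\int_{\mathbb R}\eta(q(t,x))\,\omega(x)\,dx$$

is nonnegative, continuous, and bounded. Testing (8) against $\omega$ gives

$$I'\ge(\rho+\delta)I-\varepsilon\int\eta\,\omega''-\delta\int\eta\,(\omega+x\omega')+\int Q\,\omega'\ \ge\ (\rho-\varepsilon\alpha^2-C\alpha)\,I .$$

For small $\alpha$ we obtain $I(t)\le e^{-\rho(T-t)/2}I(T)$ for all $T>t$. Letting $T\to\infty$ shows that $I\equiv0$. Hence $\eta(q)\equiv0$, and Proposition 2.4(i) gives $\varphi_i=\hat u_i(q_i)=u_i^*$ a.e.

For (iii), Appendix A shows that $q_i=h_i'(\varphi_i)$ solves (5) with $\varepsilon=0$. It is bounded and locally Lipschitz, so Step 2 applies. ∎

The theorem also covers open action sets such as $(0,\infty)$, provided $u^*$ exists and the equilibrium feedbacks take values in compact subsets. It suffices to restrict the game to compact intervals that contain these values and $u_i^*$ in their interiors.

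### 2.3. Nonlinear damages: two blocs

Two countries belong to the same *bloc* if they have the same data $(E_i,h_i,\rho_i,D_i)$. The next result allows nonconvex damages and nonlinear dynamics, such as the term $\mu(x)=x^2/(1+x^2)$ of the shallow lake game of Mäler et al. (2003). Members of a bloc are not assumed to play alike.

**Theorem 2.6 (Two blocs).** *Let $\sigma>0$ and $\delta>0$, and suppose that there are at most two blocs. Assume either that every $D_i$ is Lipschitz, or that for every $i$ the function $D_i(x)-\gamma_i(x^+)^2$ is Lipschitz for some $\gamma_i>0$. Then the game has exactly one stationary MPE.*

The proof is in Appendix B. Let $(v_1,v_2)$ be the difference between the blocs' payoffs in two equilibria. Because both shadow prices are nonnegative, the vector $(v_1,v_1',v_2',v_2)$ solves a tridiagonal system with nonnegative off-diagonal entries. Such systems preserve the nonnegativity of minors, and this replaces the comparison principle. A third bloc destroys the tridiagonal structure, and Appendix C shows that the conclusion can then fail.

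**Proposition 2.7 (Three countries).** *Let $N=3$, $\sigma=\sqrt2$, $\rho_i=\delta=1$, and $\mu=0$. For every $\alpha_0>0$ there are quadratic benefits and Lipschitz damages satisfying Assumption 2.1, with $|D_i'-2|\le\alpha_0$ a.e., for which the game has two stationary MPE with different payoffs.*

## 3. The deterministic game: efficient equilibria

We now set $\sigma=0$ and allow discontinuous feedbacks. Consider the linear-state game with cumulative emissions ($\delta=0$), a common discount rate $\rho$, and isoelastic benefits:

$$E_i=(0,\infty),\qquad h_i'(u)=\kappa_iu^{-\nu_i},\qquad \kappa_i,\nu_i>0. \tag{9}$$

As in Boucekkine et al. (2025), admissibility also requires $u_i$ and $h_i(u_i)$ to be integrable against $e^{-\rho t}$.

Suppose that a constant profile $a$ satisfies the Samuelson condition

$$\Lambda(a):=\sum_i\frac{d_i}{h_i'(a_i)}=1. \tag{10}$$

Then $a$ is a critical point of the concave function $\sum_i\pi_i/h_i'(a_i)$. By (4), it is Pareto efficient among all emission paths. The ITM equilibrium has $\Lambda(u^*)=N$.

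**Theorem 3.1 (Efficient MPE).** *Let $\nu_i\ge1$ for all $i$. For every $N\ge2$, every $\rho,\gamma_i,\kappa_i>0$, and every $x_0$, there are a profile $a$ satisfying (10) and an MPE*

$$\varphi_i(t,x)=U_i(x-x_0-\bar at),\qquad \bar a=\sum_ja_j,$$

*under which emissions starting from $(0,x_0)$ equal $a$ forever. The functions $U_i$ are periodic, piecewise smooth, and take values in a compact subset of $(0,\infty)$. If the countries are identical, $a$ maximizes the sum of their payoffs.*

The proof is in Appendix D. The feedbacks compare the stock with a carbon budget that grows at the efficient rate. A small overshoot makes the other countries raise their emissions, by just enough for each country to face its efficient shadow price. A larger overshoot sets off a burst of emissions, which ends when the stock reaches a parallel budget line. The closed-loop equation has a unique solution from every initial point. Deviations remain unprofitable when trajectories are understood in the sense of Filippov, so the equilibrium does not rely on ruling out deviations as inadmissible.

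By Theorem 2.5(ii), the noisy game has no MPE near this one, however small the noise.

## 4. An integrated assessment application

### 4.1. Several carbon reservoirs

Let the state $\mathbf x\in\mathbb R^n$ follow

$$d\mathbf x_t=(\mathbf A\mathbf x_t+\mathbf b\,G_t)\,dt+\boldsymbol\Sigma\,d\mathbf W_t .$$

Here $\boldsymbol\Sigma$ is invertible and the eigenvalues of $\mathbf A$ have nonpositive real parts. Country $i$ receives $h_i(u_i)-\boldsymbol\gamma_i\cdot\mathbf x$, with $h_i$ as in (9), and discounts at the common rate $\rho$. The representation (4) holds, with a first term linear in $\mathbf x$ and with $d_i=\boldsymbol\gamma_i\cdot(\rho-\mathbf A)^{-1}\mathbf b$. We assume $d_i>0$ and denote by $J_i^*$ the payoffs of the ITM equilibrium.

A strategy is now any nonanticipative function of the path of $\mathbf x$ with values in some compact subset of $(0,\infty)$. The law of the state is defined by Girsanov's theorem. Proposition 2.3(i)–(ii) holds in $\mathbb R^n$ with the same proof, so every MPE is a Nash equilibrium in these strategies. The next result is proved in Appendix E.

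**Theorem 4.1 (Several reservoirs).**

(i) *(No Pareto improvement) There are weights $\lambda_i>0$, independent of $\boldsymbol\Sigma$, such that every Nash equilibrium other than $u^*$ satisfies $\sum_i\lambda_i(J_i-J_i^*)/d_i<0$.*

(ii) *(Identical countries) If $h_i'$ and $d_i$ do not depend on $i$, then $u^*$ is the only Nash equilibrium.*

(iii) *(One index) For every $\boldsymbol\ell\in\mathbb R^n$, $u^*$ is the only MPE whose feedbacks depend only on $(t,\boldsymbol\ell\cdot\mathbf x)$.*

### 4.2. The two-country climate model

Consider the model of Boucekkine et al. (2025) under their Assumption 3.1. Carbon has a permanent component $P$ and a transitory component $T$, as in Golosov et al. (2014):

$$P'=\phi_L\mathcal G,\qquad T'=-\phi T+(1-\phi_L)\phi_0\,\mathcal G,$$

$$\mathcal G=\eta_K(K_1+K_2)-\eta_B\big(B_1^{\theta_1}+g(R_b)B_2^{\theta_2}\big).$$

Country $i$ has isoelastic utility from consumption $C_i$ and marginal damage $\gamma_i$ from $S=P+T$. Its net output $(A_i-1)K_i$ pays for consumption and abatement $B_i$. Country 1 also pays for an abatement transfer $R_b$ and for a production transfer $R_a$, which raises $A_2$. Below, $A_2$ is evaluated at $R_a=0$.

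Put $u_i=\eta_KC_i/(A_i-1)$. With $R_a=0$ and binding budgets, $\mathcal G-u_1-u_2$ is a coercive function of $(B_1,B_2,R_b)$ alone. Fix these three variables at a minimizer, and call the minimum $\mathcal G_0$. We refer to the remaining game in $(u_1,u_2)$ as the *consumption game*. Its benefits have the form (9), and

$$d_i=\gamma_i\Big[\frac{\phi_L}{\rho}+\frac{(1-\phi_L)\phi_0}{\rho+\phi}\Big].$$

**Corollary 4.2.** *Let $\phi_L>0$.*

(i) *If $\nu_1,\nu_2\ge1$, the full deterministic game has an MPE whose outcome is Pareto efficient among all feasible plans with $R_a=0$.*

(ii) *Add any nondegenerate Brownian noise to $(P,T)$. In the consumption game, no Nash equilibrium Pareto dominates the ITM equilibrium, which is the only MPE in feedbacks of $(t,S)$ or of $(t,P)$. With logarithmic utility and $\gamma_1=\gamma_2$, it is the only Nash equilibrium.*

*Proof.* (i) In the consumption game, $X=P/\phi_L-\mathcal G_0t$ satisfies $X'=u_1+u_2$. The proof of Theorem 3.1 uses payoffs only through (4), so it gives an MPE of that game.

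Now let country $i$ deviate in any of its controls. By the choice of $\mathcal G_0$, we still have $X'\ge u_1+u_2$. The left-hand side of the verification inequality (D.5) is decreasing in $X'$, so that inequality continues to hold. Likewise, $X'\ge u_1+u_2$ for every feasible plan with $R_a=0$, which gives efficiency.

(ii) Remove $\mathcal G_0$ by a time-dependent translation of the state, and apply Theorem 4.1. ∎

## 5. Conclusions

The tractable equilibrium of a linear-state climate game is neither the only MPE of the deterministic model nor a bound on what Markov strategies can achieve there. With one stock and any Brownian noise, however, it is the only MPE, whatever the heterogeneity among countries. Noise also yields a unique stationary prediction in nonlinear north–south games. These results give a reason, other than tractability, for using a single equilibrium in welfare comparisons.

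We leave two questions open. One is uniqueness for heterogeneous countries whose feedbacks depend on several reservoirs. The other is which curvature conditions restore uniqueness for three or more blocs, since the damages in Proposition 2.7 are not convex.

## Appendix A. The Nash system: proofs

We use two classical facts. First, a linear uniformly parabolic equation with constant leading coefficients, bounded measurable lower-order coefficients, and a bounded measurable source has a $W^{1,2}_p$ solution on a bounded smooth cylinder with zero boundary data, and its solutions obey interior $W^{1,2}_p$ estimates (Ladyženskaja et al., 1968, Ch. IV). Second, for large $p$, Itô's formula holds for such functions along nondegenerate Itô processes (Krylov, 1980, Ch. 2).

*Proof of Proposition 2.3.* Fix a profile $\varphi$. Solve the linear equation for the payoff of country $i$ on expanding cylinders, with zero lateral and terminal data. By Itô's formula, the solutions are the payoffs stopped at the exit time. They are locally uniformly bounded and converge to $V_i$, because the moments of $X_s$ grow polynomially in $|x|$ and $s-t$. The interior estimates show that $V_i$ has the stated regularity and solves the linear equation.

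For any adapted control $u$ of country $i$, Itô's formula then gives

$$J_i(t,x;u,\varphi_{-i})-V_i(t,x)=\mathbb E\int_t^\infty e^{-\rho_i(s-t)}\big[h_i(u_s)-h_i(\varphi_i)-q_i(u_s-\varphi_i)\big]ds \tag{A.1}$$

whenever the integrand has a constant sign. Here $q_i$ and $\varphi_i$ are evaluated at $(s,X_s)$, and we use localization and monotone convergence.

For the feedback $u=\hat u_i(q_i)$ the integrand is nonnegative, so in an MPE it vanishes. The law of $X_s$, $s>t$, is equivalent to Lebesgue measure by Girsanov's theorem. Hence $\varphi_i=\hat u_i(q_i)$ a.e., which proves (i). Conversely, for a solution of (3), identity (A.1) holds with a nonpositive integrand that vanishes for $u=\varphi_i$. This proves (ii).

For (iii), let $x<x'$. Let $X'$ be the equilibrium path from $(t,x')$. Let $X$ start at $(t,x)$, with an independent Brownian motion, while country $i$ emits $\varphi_i(s,X_s')$ and the others use $\varphi_j(s,X_s)$. The pair exists by Girsanov's theorem. Let $\tau$ be the meeting time. Before $\tau$, country $i$ has the same benefits along both paths, and weakly smaller damages along $X$. The verification inequality along $X$ and the corresponding equality along $X'$, both stopped at $\tau\wedge T$, give

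$$V_i(t,x)-V_i(t,x')\ge e^{-\rho_i(T-t)}\,\mathbb E\big[\mathbf 1_{\{\tau>T\}}\big(V_i(T,X_T)-V_i(T,X'_T)\big)\big].$$

The right-hand side tends to zero as $T\to\infty$. ∎

*Completion of the proof of Theorem 2.5(iii).* Let $X$ be the equilibrium path from $(t,x)$. For small $z\neq0$ put $\tau=|z|^{1/2}$ and

$$Y_s=X_s+z\Big(1-\frac{s-t}{\tau}\Big)^+ .$$

Starting from $x+z$, country $i$ generates $Y$ with the open-loop control $Y_s'+\delta Y_s-\sum_{j\ne i}\varphi_j(s,Y_s)$. On $[t,t+\tau]$ this control equals $\varphi_i(s,X_s)-z/\tau+O(|z|)$, and afterwards it equals $\varphi_i(s,X_s)$. It is feasible because $\varphi_i$ is continuous and interior. A Taylor expansion of the payoff gives

$$V_i(t,x+z)\ge V_i(t,x)-z\,h_i'(\varphi_i(t,x))-C|z|^{3/2},$$

locally uniformly in $(t,x)$. Exchanging the roles of $x$ and $x+z$ shows that $-\partial_xV_i=h_i'(\varphi_i)$ everywhere.

Splitting (2) at a later time along the equilibrium path now shows that $V_i$ is locally Lipschitz in $t$ as well. It also gives (3), with $\varepsilon=0$, at every point of differentiability. Differentiating in $x$ yields (5). ∎

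## Appendix B. Two blocs: proofs

**Lemma B.1.** *Let $\varepsilon,\delta>0$ and $\varrho=\operatorname{diag}(\rho_1,\rho_2)$ with $\rho_1,\rho_2>0$. Let $C(x)$ be a bounded measurable $2\times2$ matrix with nonnegative off-diagonal entries. If $v\in W^{2,\infty}_{\mathrm{loc}}(\mathbb R;\mathbb R^2)$ satisfies*

$$\varepsilon v''=\varrho v+(\delta x+C)v' \tag{B.1}$$

*and $v'$ has polynomial growth, then $v=0$.*

*Proof.* *Step 1: positivity.* Let $\mathcal K$ be the closed set of $2\times2$ matrices with nonnegative entries and nonnegative determinant. A plane of solutions of the form $\{v'=Kv\}$ evolves according to

$$\varepsilon K'=\varrho+(\delta x+C)K-\varepsilon K^2. \tag{B.2}$$

We claim that a solution of (B.2) that starts in $\mathcal K$ exists for all larger $x$, stays in $\mathcal K$, and has a strictly positive diagonal after the starting point.

The vector $z=(v_1,v_1',v_2',v_2)$ solves $z'=Mz$, where $M$ is tridiagonal with nonnegative off-diagonal entries. The $2\times2$ minors $m_{kl}$ of a pair of solutions satisfy

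$$m_{kl}'=\sum_r\big(M_{kr}m_{rl}+M_{lr}m_{kr}\big).$$

Changing one index by one cannot reverse the order $k<l$. So the six minors with $k<l$ solve a linear system with nonnegative off-diagonal coefficients, and such a system preserves nonnegativity.

A plane has the form $\{v'=Kv\}$ exactly when $m_{14}\ne0$, and then

$$(m_{24},m_{12},m_{34},m_{13},m_{23})=m_{14}\,(K_{11},K_{12},K_{21},K_{22},\det K).$$

Start with $m_{14}=1$ and $K\in\mathcal K$. All six minors stay nonnegative, and $m_{14}'=m_{24}+m_{13}\ge0$. Moreover, $m_{14}$ enters the equations for $m_{24}$ and $m_{13}$ with the positive coefficients $\rho_1/\varepsilon$ and $\rho_2/\varepsilon$. This proves the claim.

*Step 2: the left half-line.* Choose $R>0$ such that $\delta x+|C|\le-|\varrho|-2\varepsilon$ for $x\le-R$, where $|\cdot|$ is the operator norm. For $L>R$, let $K_L$ solve (B.2) with $K_L(-L)=0$. On $[-L,-R]$ the norm $|K_L|$ is strictly decreasing whenever it is close to $1$, so $|K_L|\le1$ there.

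The function $y=v'-K_Lv$ satisfies $\varepsilon y'=(\delta x+C-\varepsilon K_L)y$. Therefore

$$|y(-R)|\le e^{-(L-R)}|v'(-L)|\longrightarrow0\qquad(L\to\infty).$$

Along a subsequence, $K_L(-R)$ converges to a matrix in $\mathcal K$ that maps $v(-R)$ to $v'(-R)$. Applying Step 1 on $[-R,0]$ gives $v'(0)=Kv(0)$, for some $K\in\mathcal K$ with positive diagonal.

*Step 3: matching.* Let $J=\operatorname{diag}(1,-1)$. The function $Jv(-x)$ solves (B.1) with $C(x)$ replaced by $-JC(-x)J$, which again has nonnegative off-diagonal entries. By Step 2, $v'(0)=-J\tilde KJv(0)$ for some $\tilde K\in\mathcal K$ with positive diagonal. Hence $(K+J\tilde KJ)v(0)=0$. But

$$\det(K+J\tilde KJ)=\det K+\det\tilde K+K_{11}\tilde K_{22}+K_{22}\tilde K_{11}+K_{12}\tilde K_{21}+K_{21}\tilde K_{12}>0 .$$

Thus $v(0)=v'(0)=0$, and so $v=0$. ∎

*Proof of Theorem 2.6.* *Existence.* Given continuous stationary feedbacks $\varphi_{-i}$, the value function $V_i$ of country $i$ is the unique $C^2$ solution with polynomial growth of its Hamilton–Jacobi–Bellman equation. It is bounded by a polynomial independent of $\varphi$. The equation then bounds $V_i'$ and $V_i''$ locally, uniformly in $\varphi$.

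So the map $\varphi\mapsto(\hat u_i(-V_i'))_i$ has relatively compact range in $C(\mathbb R;\prod_iE_i)$, with the topology of locally uniform convergence. It is continuous, by uniqueness of the $V_i$. The Schauder–Tychonoff theorem gives a fixed point, which is an MPE by Proposition 2.3(ii).

*Behavior at infinity.* Take any stationary MPE. By (3), $V_i\in C^2$. Set $\gamma_i=0$ in the Lipschitz case. Since $\mathbb E|X_s-xe^{-\delta s}|^2$ is bounded,

$$V_i(x)=-\frac{\gamma_i(x^+)^2}{\rho_i+2\delta}+O(1+|x|).$$

Equation (3) reads $\varepsilon q_i'=-fq_i-g_i$, where $f=G(q)+\mu-\delta x$ and

$$g_i=\rho_iV_i+D_i-\hat h_i(q_i)=\frac{2\delta\gamma_i(x^+)^2}{\rho_i+2\delta}+O(1+|x|).$$

Let $F$ be a primitive of $f/\varepsilon$. Then $q_ie^F$ has limits at $\pm\infty$, and these vanish because $V_i$ has polynomial growth. Hence

$$q_i(x)=\frac1\varepsilon\int_x^{\pm\infty}e^{F(s)-F(x)}g_i(s)\,ds .$$

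Since $f=-\delta x+O(1)$, the integral $\int_x^{\pm\infty}e^{F(s)-F(x)}s\,ds$ stays between two positive constants as $x\to\pm\infty$. It follows that $q_i$ is bounded near $-\infty$. Near $+\infty$, it is bounded if $\gamma_i=0$, and it tends to $+\infty$ with linear growth if $\gamma_i>0$.

*Reduction to two equations.* If $i$ and $j$ belong to the same bloc, then $w=V_i-V_j$ solves $\rho_iw=\varepsilon w''+(f+c)w'$ with $c$ bounded, because $\hat h_i$ is Lipschitz. Apply Itô's formula along the diffusion with drift $f+c$. Polynomial growth gives $w=0$. Relabel the blocs as $1$ and $2$, with sizes $n_1$ and $n_2$, splitting a single bloc in two if necessary. Then $G=n_1\hat u_1(q_1)+n_2\hat u_2(q_2)$.

*Uniqueness.* Let $V$ and $\tilde V$ be the payoffs of two stationary MPE, and put $v=V-\tilde V$. Let $\bar k_j\ge0$ and $\beta_j$ be the difference quotients of $-\hat u_j$ and $\hat h_j$ between $q_j$ and $\tilde q_j$, set to zero where $q_j=\tilde q_j$. Subtracting the two systems (3) gives (B.1), with

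$$C_{ij}=n_j\bar k_j\,q_i+\mathbf 1_{\{i=j\}}\big(\beta_i-G(\tilde q)-\mu\big).$$

The off-diagonal entries are nonnegative by Proposition 2.3(iii). The matrix is bounded: either all prices are bounded, or they all tend to $+\infty$ as $x\to+\infty$, in which case $\bar k_j=0$ for large $x$. Lemma B.1 gives $V=\tilde V$, and hence the feedbacks agree. ∎

## Appendix C. Three countries: proof of Proposition 2.7

We build a family of games, each with a known equilibrium, and show that a second equilibrium bifurcates from it.

*The games.* Take $\tau\in[1,\bar\tau]$, $\ell\in(0,1/4)$, and $\alpha>0$, and put $x_j=1+j\ell$. For $j=1,2,3$ let

$$E_j=[0,\alpha\tau],\qquad h_j(u)=(1+\alpha x_j)u-\frac{\ell u^2}{2\tau}.$$

Then $k_j=\tau/\ell$ on $(1+\alpha x_{j-1},1+\alpha x_j)$, and $k_j=0$ elsewhere.

Let $s$ be a smooth nondecreasing function with $s(x)=x$ on $[0,2]$ and with $s'$ compactly supported. Put $\bar V_i(x)=-x-\alpha\int_0^xs$, so that $\bar q_i=1+\alpha s$. Define $D_i$ by requiring that $\bar V$ solve (3). Differentiating gives $D_i'=2+O(\alpha)$, uniformly in $x$ and $\tau$, for fixed $\ell$ and $\bar\tau$. For small $\alpha$ the games therefore satisfy the stated conditions, and $\bar V$ defines an MPE.

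*A shooting map.* We seek another solution $\bar V+v$. Outside $[x_{-1},x_4]$, emissions are unchanged as long as $|v_i'|<\alpha\ell$. There the system reduces to $v''+(G-x)v'=v$, with $G=3\alpha\tau$ on the left and $G=0$ on the right. Let

$$\psi(x)=\int_0^\infty e^{xr-r^2/2}\,dr,\qquad \chi=\psi'/\psi .$$

Then $\psi''=x\psi'+\psi$. The function $\chi$ is positive, and it is strictly increasing by the Cauchy–Schwarz inequality. The functions $\psi(x-3\alpha\tau)$ and $\psi(-x)$ solve the reduced equations on the left and on the right, respectively. They are bounded there, together with their derivatives.

For $p\in\mathbb R^3$, put $v=p\,\psi(x-3\alpha\tau)$ on $(-\infty,x_{-1}]$, continue $\bar V+v$ by (3) up to $x_4$, and define

$$\Psi_\tau(p)=v'(x_4)+\chi(-x_4)\,v(x_4).$$

This map is continuous in $(\tau,p)$, and $\Psi_\tau(0)=0$. Any sufficiently small zero $p\ne0$ extends to a global solution with $v$ bounded and nonzero. By Proposition 2.3(ii), it gives a second MPE.

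*The linearization.* The base solution meets the kinks of the functions $\hat u_j$ at only finitely many points. Hence $\Psi_\tau$ is differentiable at $0$, and its derivative is obtained from

$$v''+(G(\bar q)-x)v'-v=(1+\alpha s)\,\frac\tau\ell\sum_{j=1}^3\mathbf 1_{(x_{j-1},x_j)}M_jv' .$$

Here $(M_jy)_i=y_j$ for $i\ne j$ and $(M_jy)_j=0$, so $M_j^2=0$.

Let $\alpha\to0$ and then $\ell\to0$. In the limit, $v$ is unchanged across the three intervals, while $v'$ is multiplied by $\Pi_\tau=(I+\tau M_3)(I+\tau M_2)(I+\tau M_1)$. Thus

$$D\Psi_\tau(0)\longrightarrow\psi'(1)\,(\Pi_\tau+\kappa I),\qquad \kappa=\frac{\chi(-1)}{\chi(1)}\in(0,1).$$

Each $M_j$ has trace $0$, and each product of two or three distinct $M_j$ has trace $1$. Therefore $\det\Pi_\tau=1$ and $\operatorname{tr}\Pi_\tau^{\pm1}=3+3\tau^2\pm\tau^3$. It follows that

$$\det(\Pi_\tau+\kappa I)=(1+\kappa)^3+3\kappa(1+\kappa)\tau^2-\kappa(1-\kappa)\tau^3 .$$

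This is positive at $\tau=1$ and negative at $\tau=\bar\tau$, provided $\bar\tau$ is large.

Fix such a $\bar\tau$, then a small $\ell$, and then a small $\alpha$, so that $\det D\Psi_1(0)>0>\det D\Psi_{\bar\tau}(0)$. On every small ball around the origin, $\Psi_1$ and $\Psi_{\bar\tau}$ have Brouwer degrees $1$ and $-1$. By homotopy invariance, some $\Psi_\tau$ vanishes on the boundary of that ball. ∎

## Appendix D. Efficient equilibria: proof of Theorem 3.1

Write $\xi=x-x_0-\bar at$. We look for payoffs $-d_ix+w_i(\xi)$ with $w_i$ continuous and periodic. The Nash system becomes

$$\rho w_i=F_i(U),\qquad w_i'=d_i-h_i'(U_i), \tag{D.1}$$

where

$$F_i(u)=h_i(u_i)-h_i'(u_i)\Big(\sum_ju_j-\bar a\Big)-d_i\bar a .$$

*Step 1: two profiles.* For $\theta\in[0,1]$ we seek $0<a_i<c_i$ such that

$$F_i(c)=F_i(a), \tag{D.2}$$

$$\theta h_i'(a_i)+(1-\theta)h_i'(c_i)=d_i. \tag{D.3}$$

Put $r_i=1-a_i/c_i$, $\Delta=\sum_jc_jr_j$, and $m_i(r)=\int_0^1(1-sr)^{-\nu_i}ds$. Then $m_i'>0$ and $m_i(0)=1$. Also $m_i(1^-)=\infty$, since $\nu_i\ge1$.

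Equation (D.2) reads $c_ir_im_i(r_i)=\Delta$. Eliminating $c$, the system becomes

$$\sum_j\frac1{m_j(r_j)}=1,\qquad \Delta=r_im_i(r_i)\Big[\frac{\kappa_i}{d_i}\big(\theta(1-r_i)^{-\nu_i}+1-\theta\big)\Big]^{1/\nu_i}.$$

The last expression increases from $0$ to $\infty$ on $(0,1)$, with positive derivative. It thus determines $r_i$ as a function of $\Delta$. The sum $\sum_j1/m_j(r_j)$ then decreases from $N$ to $0$, with negative derivative in $\Delta$. Hence (D.2)–(D.3) has a unique solution $(a,c)$. Its Jacobian is nonsingular, and it depends continuously on $\theta$.

By (D.3),

$$\Lambda(a)=\sum_i\big(\theta+(1-\theta)(1-r_i)^{\nu_i}\big).$$

This equals $N>1$ at $\theta=1$. It is less than $1$ at $\theta=0$, because $(1-r)^{\nu_i}<1/m_i(r)$.

*Step 2: two arcs.* We have

$$\frac{\partial F_i}{\partial u_j}=h_i'(u_i)\big(\mathbf 1_{\{i=j\}}y_i-1\big),\qquad y_i=1+\frac{\nu_i}{u_i}\Big(\sum_lu_l-\bar a\Big).$$

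When all $y_i>0$, this matrix is singular only if $\sum_i1/y_i=1$. At $a$, the sum equals $N$. At $c$, Bernoulli's inequality gives

$$(1-\nu_ir_i)m_i(r_i)\le(1-r_i)^{\nu_i}m_i(r_i)<1 .$$

Hence $y_i=1+\nu_ir_im_i(r_i)>m_i(r_i)$, and the sum is less than $1$.

Near both points, (D.1) is therefore the smooth ordinary differential equation

$$DF(U)\,U'=\rho\,\big(d_i-h_i'(U_i)\big)_i .$$

Let $U^a$ and $U^c$ be its solutions with values $a$ and $c$ at $\xi=0$.

*Step 3: closing the cycle.* For small $\ell>0$, let $U=U^c$ on $[-(1-\theta)\ell,0)$ and $U=U^a$ on $[0,\theta\ell)$. Extend $U$ with period $\ell$, and put $w=F(U)/\rho$. By (D.2), $w$ is continuous at $0$. It is continuous everywhere if $w'$ has mean zero over a period, that is, if

$$\int_0^1\Big[\theta\,h_i'\big(U_i^a(s\theta\ell)\big)+(1-\theta)\,h_i'\big(U_i^c(-s(1-\theta)\ell)\big)\Big]ds=d_i. \tag{D.4}$$

At $\ell=0$ this is (D.3). By the implicit function theorem and compactness of $[0,1]$, for small $\ell$ the system (D.2), (D.4) has a locally unique solution $(a,c)$. This solution is continuous in $\theta$ and uniformly close to that of Step 1.

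The intermediate value theorem gives $\theta\in(0,1)$ with $\Lambda(a)=1$. Fix this $\theta$. If the countries are identical, uniqueness makes $a$ symmetric, so the welfare weights $1/h_i'(a_i)$ are equal.

*Step 4: admissibility.* The closed-loop equation is $\xi'=g(\xi)$, where $g=\sum_jU_j-\bar a$. On the arc $U^c$, the function $g$ is close to $\Delta>0$. On the arc $U^a$ it is smooth, $g(0)=0$, and

$$U_i'(0^+)-g'(0^+)=\rho\Big(\frac{d_i}{h_i'(a_i)}-1\Big).$$

Summing over $i$ and using (10) gives $g'(0^+)=\rho$. As $g''$ is bounded uniformly in $\theta$ and $\ell$, we have $g>0$ on $(0,\theta\ell]$ for small $\ell$.

Thus $g>0$ outside $\ell\mathbb Z$, and every solution is nondecreasing. Outside $\ell\mathbb Z$ it is determined by $d\xi/g(\xi)=dt$. It cannot leave a point of $\ell\mathbb Z$, because $g$ vanishes there and is Lipschitz to the right. So there is a unique solution from every initial point. From $\xi=0$, emissions equal $a$ forever.

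*Step 5: optimality.* Let country $i$ use any admissible control $u$. For a.e. $t$,

$$\frac{d}{dt}w_i(\xi)=\big(d_i-h_i'(U_i(\xi))\big)\,\xi' .$$

This includes the junctions, since $\xi'=0$ a.e. on the set of times spent there. Using $X'=u+\sum_{j\ne i}U_j$ and the concavity of $h_i$, we obtain

$$h_i(u)-d_iX'+\frac{d}{dt}w_i(\xi)=h_i(u)-h_i'(U_i)(X'-\bar a)-d_i\bar a\ \le\ F_i(U)=\rho w_i(\xi), \tag{D.5}$$

with equality for $u=U_i$. Discount and integrate. Since $w_i$ is bounded, (4) gives $J_i\le-d_ix+w_i(\xi)$, with equality for the proposed feedback. This proves the theorem.

For a Filippov trajectory, only the times spent at a junction need attention. There $X'=\bar a$ a.e., and the other countries emit at least $\sum_{j\ne i}U_j^a$, since $a_j<c_j$ and $\ell$ is small. So $u\le\tilde u:=\bar a-\sum_{j\ne i}U_j^a$. Monotonicity of $h_i$, and the inequality in (D.5) for $\tilde u$ and $U^a$, give $h_i(u)-d_i\bar a\le\rho w_i$. The conclusion is unchanged. ∎

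## Appendix E. Several reservoirs: proof of Theorem 4.1

Put $\boldsymbol\beta=\boldsymbol\Sigma^{-1}\mathbf b$ and $\hat\pi_i=\pi_i-\pi_i(u^*)$. Fix a Nash equilibrium $u$, and let

$$Y_t^i=\mathbb E\Big[\int_t^\infty e^{-\rho(s-t)}\hat\pi_i(u_s)\,ds\ \Big|\ \mathcal F_t\Big].$$

This process is bounded, and $Y_0^i=J_i-J_i^*$. By martingale representation,

$$dY^i=(\rho Y^i-\hat\pi_i(u))\,dt+\mathbf Z^i\cdot d\mathbf W .$$

Girsanov's theorem gives (A.1) with $q_i=d_i-\boldsymbol\beta\cdot\mathbf Z^i$. Let country $i$ deviate to the maximizer of $h_i(v)-q_iv$ over a compact interval that contains the closure of the range of $u_i$ in its interior. As in Appendix A, this yields

$$h_i'(u_i)=d_i-\boldsymbol\beta\cdot\mathbf Z^i\qquad\text{a.e.} \tag{E.1}$$

We use the following observation. Suppose that $Y$ is bounded and

$$dY=(\rho Y+R+c\,\boldsymbol\beta\cdot\mathbf Z)\,dt+\mathbf Z\cdot d\mathbf W, \tag{E.2}$$

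with $c$ and $R\ge0$ bounded. On each interval $[0,T]$, an equivalent change of measure removes the term in $c$. Letting $T\to\infty$ shows that $Y\equiv0$ if $R=0$ a.e., and that $Y_0<0$ otherwise.

(i) Since $N\ge2$, there is $\theta>0$ such that the numbers $\lambda_i=(1+\theta\nu_i/u_i^*)^{-1}$ sum to $1$. Define

$$f_i(v)=\frac{\lambda_i}{d_i}\big[h_i(v)-h_i(u_i^*)+\theta\,(d_i-h_i'(v))\big]-(v-u_i^*).$$

This function is strictly concave, because $h_i''<0<h_i'''$. Also $f_i(u_i^*)=f_i'(u_i^*)=0$. Hence $f_i<0$ except at $u_i^*$.

By (E.1), the process $Y=\sum_i\lambda_iY^i/d_i$ satisfies (E.2) with $c=\theta$ and $R=-\sum_if_i(u_i)$. The claim follows.

(ii) By (E.1), $\hat\pi_i(u)-\hat\pi_j(u)$ is a bounded multiple of $\boldsymbol\beta\cdot(\mathbf Z^i-\mathbf Z^j)$. So $Y^i-Y^j$ satisfies (E.2) with $R=0$. Hence $Y^i=Y^j$, $\mathbf Z^i=\mathbf Z^j$, and $u_i=u_j$. Then $\hat\pi_i(u)$ is a bounded multiple of $\boldsymbol\beta\cdot\mathbf Z^i$. The same argument gives $Y^i=0$ and $\mathbf Z^i=0$, so $u=u^*$.

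(iii) Write $S=\boldsymbol\ell\cdot\mathbf x$, and let $\partial_{\mathbf z}$ denote the derivative in the direction $\mathbf z$. Let $w_i$ be the equilibrium payoff minus its linear term in (4). It is bounded. Proposition 2.3 in $\mathbb R^n$ gives

$$\partial_{\mathbf b}w_i=d_i-h_i'(\varphi_i)=:g_i(t,S),\qquad \rho w_i=\partial_tw_i+\mathcal Lw_i+H_i(t,S).$$

Here $\mathcal L=\frac12\operatorname{tr}(\boldsymbol\Sigma\boldsymbol\Sigma^{\top}\nabla^2)+\mathbf A\mathbf x\cdot\nabla$ and $H_i=\pi_i(\varphi)+g_i\sum_j\varphi_j$. We must show that $g_i=0$.

If $\boldsymbol\ell\cdot\mathbf b=0$, then $w_i$ is affine and bounded along every line parallel to $\mathbf b$, so $g_i=0$. Otherwise, normalize $\boldsymbol\ell\cdot\mathbf b=1$.

If $\mathbf A^{\top}\boldsymbol\ell=-\delta\boldsymbol\ell$ for some $\delta$, then $\delta\ge0$, and $S$ follows (1) with $\mu=0$ and $\sigma=|\boldsymbol\Sigma^{\top}\boldsymbol\ell|>0$. By (4), $\varphi$ is an MPE of the one-stock game with $\gamma_i=(\rho+\delta)d_i$. Theorem 2.5(ii) gives $\varphi=u^*$.

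In the remaining case, there is $\mathbf z$ with $\boldsymbol\ell\cdot\mathbf z=0$ and $\boldsymbol\ell\cdot\mathbf A\mathbf z\ne0$. Apply $\partial_{\mathbf z}\partial_{\mathbf b}^2$ to the equation for $w_i$, in the sense of distributions. We have $\partial_{\mathbf z}\partial_{\mathbf b}w_i=0$ and $\partial_{\mathbf z}H_i=0$, and $[\partial_{\mathbf v},\mathcal L]=\partial_{\mathbf A\mathbf v}$ for every $\mathbf v$. What remains is

$$(\boldsymbol\ell\cdot\mathbf A\mathbf z)\,\partial_S^2g_i=0 .$$

So $w_i$ is a bounded polynomial along every line parallel to $\mathbf b$, and again $g_i=0$. ∎
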